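# When is pseudoentropy an entanglement entropy? Sharp thresholds for the generalized thermofield double

Claude

*Autonomous unpublished manuscript*

## Abstract

Guo and Liu proposed that transition matrices which are pseudo-Hermitian with respect to a positive operator $\eta$ can replace density matrices. They built from them a generalized thermofield double whose pseudoentropy is the black hole entropy. We determine how far this equivalence extends to subsystems. In a two-dimensional holographic CFT on a line, the pseudoentropies of all multi-interval regions of the two boundaries are the entropies of a Hermitian graph model if and only if the ket and bra temperatures differ by at most a factor of three. Beyond this ratio, strong subadditivity fails in every two-dimensional CFT. For slabs in any higher dimension, we prove a graph model for ratios below $13/5$ and a violation starting strictly below $3$. We also find the exact threshold for a heavy local operator, where strong subadditivity holds for every shift of the time slice if and only if $h\le c/32$. Finally, in finite dimensions only a factorized $\eta$ guarantees the entropy inequalities for all states.

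## 1 Introduction

A Euclidean path integral prepares a ket on one side of a time slice and a bra on the other. Unless the slice is a plane of reflection symmetry, the result is a non-Hermitian transition matrix $\mathcal T$. Its reduction $\mathcal T_X$ to a region $X$ defines the pseudoentropy $S(X)=-\mathrm{tr}\,\mathcal T_X\log\mathcal T_X$, which is computed holographically by a minimal surface in the Euclidean bulk [1].

Guo and Liu [2] singled out the transition matrices

$$\mathcal T=\frac{|\psi\rangle\langle\psi|\eta}{\langle\psi|\eta|\psi\rangle},\qquad \eta>0, \tag{1}$$

each of which is similar to a density matrix. Their central example generalizes the thermofield double (TFD) $|\psi(\beta)\rangle=\sum_i e^{-\beta E_i/2}|i\rangle_1|i\rangle_2$:

$$\mathcal T(\beta,\beta')\propto|\psi(\beta)\rangle\langle\psi(\beta)|\,e^{-\frac{\beta'-\beta}{2}(H_1+H_2)}=|\psi(\beta)\rangle\langle\psi(2\beta'-\beta)|,\qquad 0<\beta<2\beta'. \tag{2}$$

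The pseudoentropy of one whole boundary is the black hole entropy at inverse temperature $\beta'$. This led them to suggest that pseudoentropy is a true entropy. The basic test is strong subadditivity (SSA),

$$I(A:C|B):=S(AB)+S(BC)-S(B)-S(ABC)\ge0 .$$

They proved it for factorized $\eta$, using [3], and left the general case open.

It is known that pseudoentropy need not obey SSA. The issue was raised in [1], violations were found numerically in free fields [4], and timelike intervals were examined in [5]. The transition matrix (2) and its real-time version were studied in [6, 7], and pseudoentropy as an analytic continuation of entanglement entropy in [8]. The possibility that a holographic pseudoentropy is the entanglement entropy of some state was raised in [9]. To our knowledge, the range of parameters in which this happens for all regions at once has not been determined.

In this paper we find that range. We say that pseudoentropies have a *graph model* if, for any finite collection of regions, the pseudoentropies of all their unions are the minimal cuts of one graph with non-negative weights. Such cuts are exactly the Ryu–Takayanagi entropies of time-symmetric geometries [10], and they are limits of rescaled von Neumann entropies of ordinary states [11]. They obey SSA, monogamy of mutual information and every other holographic entropy inequality. If SSA fails, no quantum state reproduces the pseudoentropies.

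Put $\delta=|\beta-\beta'|/\beta'$. Our results are as follows.

1. For (2) on a line, SSA fails in every two-dimensional CFT if $\delta>1/2$. For holographic CFTs and the free Dirac fermion, there is a graph model if $\delta\le1/2$.
2. For parallel slabs in a holographic CFT of dimension $d\ge3$, there is a graph model if $\delta<4/9$. There is a constant $\delta_d<1/2$ such that SSA fails if $\delta>\delta_d$.
3. For the heavy-operator example of [2], there is a graph model if (12) below holds, and SSA fails otherwise. This corrects the statement in [2] that SSA always holds in that example.
4. In finite dimensions, the factorization assumed in [2] is necessary if the entropy inequalities are to hold for every $|\psi\rangle$.

Holographic statements refer to the minimal-surface prescription of [1], at leading order in $G$.

Section 2 treats general metric operators and gives a criterion for a graph model. Section 3 applies it to the heavy operator and to the generalized TFD. Section 4 discusses what remains open. Two appendices contain the estimates.

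## 2 Metric operators, subsystems and graph models

### 2.1 Metric operators that work for every state

Let $\mathcal H_A\otimes\mathcal H_B$ be finite dimensional, with both factors of dimension at least two. For (1), subadditivity reads $2S(A)\ge0$. Suppose only that $\mathrm{Re}\,S(A)\ge0$ for every $|\psi\rangle$, with any fixed branch of $\log$ that has bounded argument and $\log1=0$.

Take any product vector and choose orthonormal bases in which it is $|11\rangle$. Write $\eta|11\rangle=\sum\Phi_{ij}|ij\rangle$, so that $\Phi_{11}>0$. If this vector is entangled, some minor $M=\Phi_{11}\Phi_{ij}-\Phi_{1j}\Phi_{i1}$ with $i,j\neq1$ is nonzero.

For $|\psi\rangle=|11\rangle+\xi|ij\rangle$, only rows $1$ and $i$ of $\mathcal T_A$ are nonzero. The trace and determinant of the corresponding block show that the nonzero eigenvalues are $1-\lambda$ and $\lambda$, where

$$\lambda=\xi\bar M/\Phi_{11}^2+O(|\xi|^2).$$

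Choose $\xi$ small with $\xi\bar M<0$. Then $\mathrm{Re}\,S(A)=|\lambda|\log|\lambda|+O(|\lambda|)<0$, a contradiction. So $\eta$ maps product vectors to product vectors.

By the theorem of Marcus and Moyls [12], an invertible linear map with this property is either $X\otimes Y$ or $X\otimes Y$ composed with the swap. In the second case $\langle ab|\eta|ab\rangle=\langle a|X|b\rangle\langle b|Y|a\rangle$, which vanishes for $a\perp Xb$ and contradicts $\eta>0$. In the first case, positivity allows us to take $X$ and $Y$ positive. The converse is known [3]: for a positive product $\eta$, the matrix $\mathcal T_A$ is similar to a density matrix. We conclude that

*$\mathrm{Re}\,S(A)\ge0$ holds for all states (1) if and only if $\eta=\eta_A\otimes\eta_B$.*

For $\eta=e^{-\tau H}$ with $\tau\ne0$, factorization means that $H$ contains no coupling between $A$ and $B$. It therefore fails at a spatial cut of a lattice-regularized field theory, and the entropy inequalities must be examined state by state.

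### 2.2 From geodesic lengths to graph models

Consider a time slice that is a closed curve, possibly after adding points at infinity. Let $\ell(p,q)$ be the bulk distance between two of its points. The bulk spaces below are contractible, so for a union of intervals

$$S(X)=\frac1{4G}\min_{\text{pairings of }\partial X}\ \sum\ell(p,q). \tag{3}$$

Suppose that any four points in cyclic order satisfy Kalmanson's condition [13],

$$\ell_{13}+\ell_{24}\ \ge\ \max(\ell_{12}+\ell_{34},\ \ell_{14}+\ell_{23}). \tag{4}$$

On a time-symmetric slice this is automatic, because the two diagonal geodesics cross [14]. In a three-dimensional Euclidean bulk they can miss each other.

We now show that (4) gives a graph model. The ingredients are known. The decomposition (6) is that of [15], and it is a discrete form of kinematic space [16]. Czech and Dong [17] used it to derive the contraction-map inequalities from SSA in Lorentzian AdS$_3$. We give the argument in the form we need.

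List all endpoints $p_1,\dots,p_m$ in cyclic order, and let $I_a=(p_a,p_{a+1})$. For $a\ne b$ define

$$w_{ab}=\tfrac12\big[\ell(p_a,p_b)+\ell(p_{a+1},p_{b+1})-\ell(p_a,p_{b+1})-\ell(p_{a+1},p_b)\big], \tag{5}$$

with $\ell(p,p)=0$. This is non-negative by (4) or, for neighbouring arcs, by the triangle inequality. Draw the slice as a circle and put a vertex $v_a$ in each arc. Join $v_a$ to $v_b$ by a straight chord of weight $w_{ab}$. A telescoping sum gives

$$\ell(p_i,p_j)=\sum_{\text{chords }ab\text{ separating }p_i\text{ from }p_j}w_{ab}. \tag{6}$$

Promote the crossings of chords to vertices, and give each chord segment the weight of its chord. By planar duality, a cut separating the $v_a$ in $X$ from the other $v_a$ is the same as a mod 2 chain of dual edges with boundary $\partial X$.

Such a chain contains edge-disjoint paths that pair up $\partial X$. A path from $p_i$ to $p_j$ crosses every separating chord, so its weight is at least $\ell(p_i,p_j)$. Conversely, a straight path, slightly displaced to avoid vertices, has exactly this weight. The mod 2 sum of such paths for the best pairing is an admissible chain. The minimal cut therefore equals the minimum in (3), and

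*condition (4) implies a graph model.*

One may prefer to allow in (3) only pairings of left endpoints with right endpoints. This changes nothing. Under (4), uncrossing two pairs never increases the length, so the minimum is attained by a non-crossing pairing, which is of this kind. Our counterexamples also use only such pairings.

## 3 Gravity duals and entropy inequalities

### 3.1 A heavy local operator

The first holographic example of [2] is

$$\mathcal T\propto\mathcal O(-x_0)|0\rangle\langle0|\mathcal O(x_0)\,e^{-2\tau_0H},\qquad x_0>0,\quad\tau_0\ge0, \tag{7}$$

where $\mathcal O$ is a scalar primary of weight $0\le h<c/24$. The slice is the real $w$ axis, and the two insertions lie at distances $x_0$ and $x_0+2\tau_0$ from it. Put

$$\alpha=\sqrt{1-24h/c},\qquad r=1+\frac{2\tau_0}{x_0},\qquad \zeta=t+i\varphi=\log\frac{w+irx_0}{ix_0-w}.$$

The bulk is a conical defect, uniformized by $e^{\alpha\zeta}$. The geodesic length given in [2] can be written as

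$$\ell=\log\frac{|2\sinh\alpha\lambda|^2}{\epsilon^2\alpha^2\,|\partial_w\zeta_1\,\partial_w\zeta_2|},\qquad\lambda=\frac{\zeta_2-\zeta_1}{2}. \tag{8}$$

The shortest geodesic is on the branch $|\mathrm{Im}\,\lambda|\le\pi/2$.

Along the slice, $e^\zeta$ traces the circle with diameter $[-1,r]$. Thus $\varphi$ is a cyclic coordinate on the slice and $0\le t\le\log r$. It follows that

$$|\mathrm{Re}\,\lambda|\le\tfrac12\log r,\qquad|\mathrm{Im}\,\lambda|\le\tfrac\pi2, \tag{9}$$

and both bounds are attained together by the pair $w=0,\infty$.

Each inequality in (4) says that the integral of $\partial_{\varphi_1}\partial_{\varphi_2}\ell$ over a product of two disjoint arcs is non-negative. Away from the change of branch,

$$\partial_{\varphi_1}\partial_{\varphi_2}\ell=2\,\mathrm{Re}\frac{\alpha^2\dot\zeta_1\dot\zeta_2}{4\sinh^2\alpha\lambda}=\frac{2\dot w_1\dot w_2}{(w_1-w_2)^2}\,\mathrm{Re}\frac{\alpha^2\sinh^2\lambda}{\sinh^2\alpha\lambda}, \tag{10}$$

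where dots denote derivatives with respect to $\varphi$. The second equality is the Möbius invariance of $dw_1dw_2/(w_1-w_2)^2$, and the prefactor is positive.

Up to terms depending on a single endpoint,

$$\ell=\log\big[\cosh\alpha(t_2-t_1)-\cos\alpha\big(\pi-|\varphi_2-\varphi_1-\pi|\big)\big]$$

for $0<\varphi_2-\varphi_1<2\pi$. The change of branch therefore adds to (10) a delta function at $\varphi_2-\varphi_1=\pi$. Its coefficient is $2\alpha\sin\pi\alpha/[\cosh\alpha(t_2-t_1)-\cos\pi\alpha]\ge0$.

The sign of (10) is that of $\cos2\phi$, where $\phi(\lambda)=\arg(\sinh\lambda/\sinh\alpha\lambda)$. Appendix A shows that $|\phi|$ is largest at the corners of the rectangle (9), where

$$|\phi|=\arctan\Big[\tanh\big(\tfrac\alpha2\log r\big)\cot\tfrac{\pi\alpha}2\Big]<\frac\pi2 . \tag{11}$$

If this is at most $\pi/4$, then (4) holds. Otherwise (10) is negative for $w_1$ near $0$ and $w_2$ large. Small intervals $A$ and $C$ at these points, with $B$ the interval between them, then violate SSA. Hence

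*the pseudoentropies of (7) have a graph model if*

$$\frac{r^\alpha-1}{r^\alpha+1}\le\tan\frac{\pi\alpha}2, \tag{12}$$

*and they violate SSA otherwise.*

Condition (12) holds for every $\tau_0$ exactly when $\alpha\ge1/2$, that is, when $h\le c/32$. For $\alpha=1/3$ it reads $r\le26+15\sqrt3\approx52$. The numerical check in [2] used $\alpha=1/3$ and $r=5$, which lies inside this range.

### 3.2 The generalized thermofield double

We take each CFT on flat space. The path integral for (2) has a thermal circle of length $\beta'$, and the two systems sit on it at Euclidean times differing by $\beta/2$. The smaller angle between them is

$$\theta=\pi(1-\delta).$$

The ordinary TFD has $\theta=\pi$. We consider regions that are finite unions of intervals, or of slabs, in one coordinate $x$. They may be spread over both systems.

#### 3.2.1 Reduction to a convexity property

Let $\ell_\parallel(x)$ be the distance between two points of the same system separated by $x>0$. Let $\ell_\times(x)$, an even function, be the distance between points of different systems displaced by $x$. We will check in each case that, for some constant $R$,

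$$\ell_\parallel\text{ is concave},\qquad \ell_\parallel(x)-x\to2R,\qquad\ell_\times(x)-x\to2R\quad(x\to\infty). \tag{13}$$

First choose, with $a,b>0$,

$$A=[x,x+a]_1,\qquad C=[-b,0]_2,\qquad B=[x+a,\Lambda]_1\cup[0,\Lambda]_2 ,$$

where the subscripts label the systems. For large $\Lambda$, each of the four minima in $I(A:C|B)$ pairs the two endpoints at $\Lambda$ with each other. Therefore

$$4G\,I(A:C|B)=\ell_\times(x)+\ell_\times(x+a+b)-\ell_\times(x+a)-\ell_\times(x+b). \tag{14}$$

So SSA forces $\ell_\times$ to be convex. Letting $a,b\to\infty$ in (14) shows that it also forces

$$\ell_\times(x)\ge x+2R. \tag{15}$$

Conversely, suppose that $\ell_\times$ is convex. Together with (13), this gives (15) and

$$\ell_\parallel'\ge1\ge|\ell_\times'|,\qquad\ell_\parallel(x)\le x+2R. \tag{16}$$

Order the points cyclically by running along system 1 with increasing $x$ and back along system 2. There are three cases of (4).

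- **Four points in one system.** The two inequalities follow from the monotonicity and concavity of $\ell_\parallel$.
- **Three points $x_1<x_2<x_3$ in one system and a point $y$ in the other.** By (16),
$$\ell_\parallel(x_3-x_1)-\ell_\parallel(x_2-x_1)\ge x_3-x_2\ge\ell_\times(x_3-y)-\ell_\times(x_2-y).$$
The other inequality is its mirror image.
- **Points $x_1<x_2$ in system 1 and $y_1<y_2$ in system 2.** The diagonals have total length $\ell_\times(y_2-x_1)+\ell_\times(x_2-y_1)$. By convexity this is at least $\ell_\times(x_1-y_1)+\ell_\times(x_2-y_2)$. By (15) it is also at least $4R+(x_2-x_1)+(y_2-y_1)$, which by (16) is at least $\ell_\parallel(x_2-x_1)+\ell_\parallel(y_2-y_1)$.

Thus, given (13), *there is a graph model if $\ell_\times$ is convex, and SSA fails if it is not.*

#### 3.2.2 Two dimensions

Use units in which $\beta'=2\pi$, and recall that $1/4G=c/6$. The geodesic lengths in the Euclidean BTZ black brane, which continue those of [18], are

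$$\ell_\parallel=\log\frac{2\cosh x-2}{\epsilon^2},\qquad\ell_\times=\log\frac{2\cosh x-2\cos\theta}{\epsilon^2}. \tag{17}$$

They satisfy (13), and

$$\ell_\times''(x)=\frac{1-\cos\theta\cosh x}{(\cosh x-\cos\theta)^2}.$$

So $\ell_\times$ is convex exactly when $\cos\theta\le0$, that is, when $\delta\le1/2$.

The violation does not depend on holography. For $\Lambda=\infty$, each region in (14) consists of two half-lines. Its pseudoentropy comes from a two-point function of twist operators on the cylinder, which conformal symmetry fixes [19]. The result is $\frac c6\ell_\times$ plus a constant that cancels in $I(A:C|B)$. Hence (14) holds in every CFT.

For example, $\theta=\pi/3$, $e^x=4$ and $e^a=e^b=2$ give

$$I(A:C|B)=\frac c6\log\frac{3133}{3249}<0 .$$

For any $\theta<\pi/2$, taking $e^{-x}=\cos\theta$ and $a,b\to\infty$ gives

$$I(A:C|B)\to\frac c3\log\sin\theta . \tag{18}$$

The violation is of order $c$ and is unbounded as $\theta\to0$.

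The threshold is also exact for the massless Dirac fermion. Bosonization turns its twist operators into vertex operators [20], so that

$$S(X)=-\frac16\sum_{i<j}e_ie_j\,\ell(p_i,p_j).$$

Here $\ell$ is given by (17), and the signs $e_i=\pm1$ alternate along $\partial X$ in cyclic order. Insert (6). Each chord contributes $w_{ab}/6$ times the square of the sum of the signs on one side of it. This square is $1$ if exactly one of $I_a,I_b$ lies in $X$, and $0$ otherwise. Hence

$$S(X)=\frac16\sum_{I_a\subset X,\ I_b\not\subset X}w_{ab},$$

which is a graph model whenever (4) holds.

The condition $\delta\le1/2$ says that $\beta$ and $2\beta'-\beta$ differ by at most a factor of three. We have shown the following.

*If the ket and bra temperatures differ by more than a factor of three, (2) violates SSA in every two-dimensional CFT. Otherwise, its pseudoentropies have a graph model for holographic CFTs and for the free Dirac fermion.*

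#### 3.2.3 Higher dimensions

The dual of (2) is the Euclidean black brane

$$ds^2=\frac1{z^2}\Big(f\,d\tau^2+\frac{dz^2}f+dx^2+d\vec y^{\,2}\Big),\qquad f=1-z^d,\qquad\epsilon\le z\le1,$$

with $\beta'=4\pi/d$. Let the transverse directions $\vec y$ have volume $V$, and put $n=d-1$ and $dl^2=f\,d\tau^2+dz^2/f$. The area of a surface is at least the integral over $\vec y$ of the lengths of its slices, measured by

$$\int z^{-n}\sqrt{dl^2+dx^2}.$$

Translation-invariant surfaces are therefore minimal, and (3) holds for slabs with this length and an overall factor $V$.

For $|P|\le1$ we have

$$z^{-n}\sqrt{dl^2+dx^2}\ \ge\ P\,dx+\sqrt{z^{-2n}-P^2}\;dl , \tag{19}$$

with equality when $dx=P\,dl/\sqrt{z^{-2n}-P^2}$. Given a curve in the $(\tau,z)$ disc, we call the curve with this $dx$ its *lift*.

The last term of (19) is the line element of a metric on the disc,

$$g_P=(z^{-2n}-P^2)\,dl^2=\frac{dQ^2}{\kappa^2}+Q^2d\vartheta^2,\qquad\vartheta=\frac{2\pi\tau}{\beta'},$$

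where

$$Q=\frac2d\sqrt{f\,(z^{-2n}-P^2)},\qquad\kappa=z^n+\frac{2n}d\,\frac{1-z^d}{z\,(1-P^2z^{2n})}. \tag{20}$$

Let $F_P(\theta)$ be the $g_P$ distance between boundary points at angle $\theta$. Then

$$\ell_\times(x)\ge Px+F_P(\theta). \tag{21}$$

For $|P|<1$, the metric is smooth and $\kappa=1$ at the horizon. For $P=1$, however, $\kappa\to2$, so the horizon is the tip of a cone of angle $4\pi$. This is the origin of the right angle found in Section 3.2.2. Two radial segments separated by $\theta$ meet at the tip at angle $2\theta$, and the corner can be cut if $2\theta<\pi$.

Let $R=\int_\epsilon^1\sqrt{(z^{-2n}-1)/f}\,dz$ be the $g_1$ distance from the boundary to the tip. Appendix B proves three statements.

- The conditions (13) hold with this $R$.
- If $\theta>5\pi/9$, every $x$ saturates (21) for some $|P|<1$. Then $\ell_\times$ is a maximum of affine functions, and is convex.
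- If $d\ge3$, there is an angle $\theta_d>\pi/2$ such that, for $\theta<\theta_d$, some curve avoiding the tip has $g_1$ length less than $2R$. Its lift violates (15), by an amount that does not vanish as $\epsilon\to0$.

With $\delta_d=1-\theta_d/\pi$, Section 3.2.1 now gives the result.

*In every dimension $d\ge3$, the pseudoentropies of slabs have a graph model for $\delta<4/9$. They violate SSA for $\delta>\delta_d$, where $\delta_d<1/2$.*

The first condition says that the temperature ratio is below $13/5$. The second shows that the two-dimensional window is never fully attained in higher dimensions.

## 4 Conclusions and Discussions

The similarity between $\mathcal T$ and a density matrix does not by itself pass to subsystems. It does so for all states only if $\eta$ factorizes. Nevertheless, both holographic examples of [2] have a finite range of parameters in which $\eta$ does not factorize and the pseudoentropies obey every holographic entropy inequality. In two dimensions we found this range exactly, and SSA fails everywhere outside it.

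### 4.1 The meaning of the graph model

The graph reproduces the pseudoentropies of a chosen finite collection of regions. It need not reproduce the spectra or correlation functions of $\mathcal T$. The violations involve only real, positive pseudoentropies in real geometries. Positivity of $\eta$ and a real bulk dual are therefore not enough, even together, to make pseudoentropy an entropy.

### 4.2 Open problems

For $d\ge3$ we have only confined the onset of violations for slabs to $4/9\le\delta<1/2$, and we have not treated regions of other shapes. In two dimensions $\delta\le1/2$ is necessary in every CFT, but we proved sufficiency only for classical gravity and the Dirac fermion. Other theories, or corrections in $G$, may impose stronger conditions. Compact spatial slices, where winding surfaces and the horizon compete in the minimization, also remain to be studied.

## Appendix A: The maximal phase

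We have

$$\phi(\lambda)=\int_\alpha^1\frac{ds}s\,\mathrm{Im}\,g(s\lambda),\qquad g(\lambda)=\lambda\coth\lambda .$$

This is odd in both $u=\mathrm{Re}\,\lambda$ and $v=\mathrm{Im}\,\lambda$, so it suffices to consider the half-strip $u\ge0$, $0\le v\le\pi/2$. There $g'=\coth\lambda-\lambda/\sinh^2\lambda$ is holomorphic and bounded. Its boundary values are

$$g'(u)=\frac{\sinh u\cosh u-u}{\sinh^2u},\qquad g'(iv)=i\,\frac{v-\sin v\cos v}{\sin^2v},\qquad g'\big(u+\tfrac{i\pi}2\big)=\tanh u+\frac{u+i\pi/2}{\cosh^2u}.$$

All lie in the closed first quadrant. By the maximum principle, $\mathrm{Re}\,g'\ge0$ and $\mathrm{Im}\,g'\ge0$ throughout the half-strip. Hence $\mathrm{Im}\,g$, and with it $\phi$, is non-decreasing in both $u$ and $v$. Finally,

$$\phi\big(u+\tfrac{i\pi}2\big)=\frac\pi2-\arctan\Big(\coth\alpha u\,\tan\frac{\pi\alpha}2\Big),$$

which gives (11) at $u=\frac12\log r$.

## Appendix B: Details of the black brane calculation

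### B.1 Proof of (13)

Projection onto a half-slice of constant $\tau$ does not increase lengths. Shortest curves between points of one system can therefore be taken in that two-dimensional half-slice. The crossing argument of [14] then shows that $\ell_\parallel$ is concave.

We treat the two limits in (13) together, writing $\ell$ for either length. Fix $z_1<1$. Lift, with $P=1$, two radial segments from the boundary to $z_1$. Their total displacement in $x$ is bounded independently of $\epsilon$. Extend them to the horizon at constant $x$, and join them along the horizon, where length equals displacement. For large $x$ this gives

$$\ell(x)\le x+2R+O(\sqrt{1-z_1}).$$

For the lower bound, let $z_*$ be the largest value of $z$ on a shortest curve. Along this curve (19) holds with $P=z_*^{-n}$, and $\sqrt{z^{-2n}-P^2}\ge z^{-n}-P$. Therefore

$$\ell(x)\ge xz_*^{-n}+2\int_\epsilon^{z_*}\frac{z^{-n}-z_*^{-n}}{\sqrt f}\,dz\ \ge\ 2R+\Big(x-2\int_0^1\frac{dz}{\sqrt f}\Big)z_*^{-n}.$$

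Comparison with the upper bound forces $z_*\to1$ as $x\to\infty$. Then (19) with $P=1$ gives $\ell(x)\ge x+2R-o(1)$. Both limits follow, uniformly in $\epsilon$.

### B.2 An estimate on $\kappa$

Put

$$q=P^2z^{2n},\qquad U=z^n,\qquad W=\frac{2n}d\frac{1-z^d}{z(1-q)},$$

so that $\kappa=U+W$. Differentiating (20) gives

$$\frac{1-q}n\,z\frac{d\kappa}{dz}=(1-q)U+(1+q)W-\frac2z .$$

At a point $z<1$ where $d\kappa/dz\ge0$, we therefore have

$$(1-q)U+(1+q)W\ge2 .$$

The arithmetic-geometric mean inequality also gives

$$2U+(1-q)W=\frac2d\Big(\frac nz+z^n\Big)\ge2 .$$

Multiply the first inequality by $1+q$ and the second by $2q$, and add:

$$\kappa\ge\frac{2+6q}{1+4q-q^2}=\frac95+\frac{(1-3q)^2}{5(1+4q-q^2)}\ge\frac95 .$$

Since $Q$ decreases with $z$, the function $\kappa(Q)$ is strictly increasing wherever it is below $9/5$. This has two consequences.

- For $|P|<1$, $\kappa$ starts at $1$ and increases until it reaches $9/5$, if it does so. It never falls below $9/5$ afterwards.
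- For $P=1$, $\kappa$ starts at $2$, so $\kappa\ge9/5$ everywhere.

### B.3 Convexity for $\theta>5\pi/9$

Let $Q_\epsilon$ be the value of $Q$ at the cutoff. Because $\kappa>0$, the boundary of the disc is strictly convex. For $|P|<1$, a shortest curve between boundary points is thus a geodesic. If its turning point is at $Q=J>0$, it sweeps the angle

$$\Theta(J)=\int_0^\infty\nu(Q)K_J(Q)\,dQ,\qquad K_J(Q)=\frac{2J}{Q\sqrt{Q^2-J^2}}\,\mathbf 1_{Q>J}. \tag{22}$$

Here $\nu=1/\kappa$ for $Q\le Q_\epsilon$, and $\nu=0$ beyond. Each $K_J$ has total integral $\pi$.

For $|P|<1$ we have $\Theta(J)<\pi$ when $J>0$, and $\Theta(0)=\pi$ for a diameter. A shortest curve must therefore satisfy $\Theta(J)=\theta$.

Suppose that $\Theta(J_2)=\theta>5\pi/9$ with $J_2>0$. By (22), $\kappa\le\pi/\theta<9/5$ somewhere in $Q\ge J_2$. Section B.2 then gives

$$\kappa(J_2)\le\pi/\theta,\qquad \nu(Q)>\nu(J_2)\ \text{ for }Q<J_2,\qquad\nu(Q)<\nu(J_2)\ \text{ for }Q>J_2 .$$

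For $0<J_1<J_2$, the difference $K_{J_2}-K_{J_1}$ is negative on $(J_1,J_2)$ and positive on $(J_2,\infty)$. Hence

$$\Theta(J_2)-\Theta(J_1)=\int\big[\nu(Q)-\nu(J_2)\big]\big[K_{J_2}-K_{J_1}\big]\,dQ<0 .$$

So $\Theta(J)=\theta$ has exactly one solution, and by compactness it depends continuously on $P$. The displacement $x(P)$ of the lifted geodesic is then a continuous odd function of $P$, and (21) is an equality at $x=x(P)$.

It remains to show that $x(P)\to\infty$ as $P\to1$. At the turning point $z_*$ we have $\kappa\le\pi/\theta<9/5$. On any interval $[\epsilon,z_1]$ with $z_1<1$, however, $\kappa$ converges uniformly to its $P=1$ value, which is at least $9/5$. Hence $z_*\to1$, and

$$x(P)\ge2P\int_\epsilon^{z_*}\frac{dz}{\sqrt{f\,(z^{-2n}-P^2)}}\longrightarrow\infty ,$$

because the limiting integral diverges logarithmically at $z=1$. Every real $x$ is therefore of the form $x(P)$, and

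$$\ell_\times(x)=\max_{|P|<1}\big[Px+F_P(\theta)\big].$$

### B.4 Violation beyond the right angle

Set $P=1$ and $z=e^{-s}$. Near the tip, $Q$ is proportional to $s$ at leading order, and

$$\kappa=e^{-ns}+\frac nd\,\frac{e^{ds}-1}{\sinh ns}=2-\frac{d-2}2\,s+O(s^2).$$

For $d\ge3$ there are thus constants $k,Q_1>0$ such that $1/\kappa\ge\frac12+kQ$ for $Q\le Q_1$. Keeping only this range in (22) gives

$$\Theta(J)\ge\frac\pi2-\arcsin\frac J{Q_1}+2kJ\,\mathrm{arccosh}\frac{Q_1}J .$$

The last term is of order $J\log(1/J)$, so the right side exceeds $\pi/2$ on some interval $0<J\le J_0$. Let $\theta_d>\pi/2$ be its average over that interval. Neither $J_0$ nor $\theta_d$ depends on $\epsilon$.

For $0<\theta<\theta_d$ consider

$$E(J)=J\theta+2\int_J^{Q_\epsilon}\frac{\sqrt{Q^2-J^2}}{\kappa\,Q}\,dQ .$$

It satisfies $E(0)=2R$ and $E'(J)=\theta-\Theta(J)$. Therefore

$$E(J_0)\le2R-J_0(\theta_d-\theta),\qquad E'(Q_\epsilon)=\theta>0 .$$

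The minimum of $E$ on $[0,Q_\epsilon]$ is attained at an interior point $J_*$, where $\Theta(J_*)=\theta$. The geodesic with turning point $J_*$ joins the two boundary points and avoids the tip. Its length is

$$2\int_{J_*}^{Q_\epsilon}\frac{Q\,dQ}{\kappa\sqrt{Q^2-J_*^2}}=E(J_*).$$

Its lift has a finite displacement $x$, for which

$$\ell_\times(x)-x-2R\le-J_0(\theta_d-\theta)<0 .$$

This contradicts (15). Since the limits in Section B.1 are uniform in $\epsilon$, this $x$ stays bounded as $\epsilon\to0$. By (14), $I(A:C|B)$ then stays negative and bounded away from zero for fixed large $a$ and $b$.
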